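\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{\large\bf Newton's Law, Flat Extra Dimensions and the Transition Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The corrections to Newton's law from $n$ compact dimensions are well
understood at very small and very large distances. We derive laws which
hold at all distances, for every $n$ and for a flat torus of arbitrary
shape. The local exponent of the potential decreases strictly from $n+1$
to $1$. It can have plateaus only at integers, and the length of any
fractional stretch is bounded independently of $n$ and of the shape. Once
the exponent is below $2$, the exact potential of a single circle gives
sharp bounds on the correction and on its range. The first two laws follow
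from inequalities for the theta function of an arbitrary lattice. It is
strictly log-convex in the logarithm of the scale, and it obeys Landen's
transformation as a sharp inequality.
\end{abstract}

If the weakness of gravity is due to large extra dimensions \cite{ADD},
the inverse square law must fail at short distances. Experiments have now
tested it down to a few tens of microns \cite{exp}. A deviation would most
likely be seen first at distances comparable to the compactification radii.
There many Kaluza--Klein (KK) modes contribute together, and their masses
depend on an unknown shape. It is therefore useful to know which features
of the potential in this transition region are independent of the shape.

Floratos and Leontaris \cite{FL} solved the Laplace equation on a cubic
torus with $n$ equal radii $R$. For two sources at the same point of the
torus they obtained
\begin{equation}
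V\simeq\frac{G_N}{r}\left(1+2n\,e^{-r/R}\right)\quad(r\gg R),\qquad
V\propto\frac1{r^{n+1}}\left(1+2nc_n\frac{r^{n+1}}{R^{n+1}}+\dots\right)
\quad(r\ll R),
\label{limits}
\end{equation}
with a calculable constant $c_n$. For $n=1$ they found the closed form
\begin{equation}
V_\circ(r;R)=\frac{G_N}{r}\coth\frac{r}{2R}.
\label{circle}
\end{equation}
Kehagias and Sfetsos \cite{KS} derived the Yukawa term independently and
extended it to curved internal spaces. Dienes \cite{D} showed that the
shape moduli of a torus can change its KK spectrum drastically. The
intermediate region was examined for two extra dimensions in \cite{SS}.

The potential is governed by the theta function $\Theta(t)$ of the lattice
of KK momenta. For a general lattice it is known that $\Theta$ decreases,
that $t^{n/2}\Theta$ increases, and that $\log\Theta$ is convex in $t$
\cite{Bost}. These facts confine the local exponent
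\begin{equation}
p(r)=-\frac{d\log V}{d\log r}
\end{equation}
to the interval $(1,n+1)$, but they do not prevent it from oscillating
there. The stronger property of convexity in $\log t$ is known for Jacobi's
theta function \cite{FS}, and hence for rectangular tori, where $\Theta$
factorizes. To our knowledge it has not been established for general
lattices.

In this letter we treat all flat tori at all distances. We will show first
that $p(r)$ is strictly decreasing. Next we will prove a sharp inequality
for $\Theta$ under doubling of the scale, which implies that $p(r)$ can
linger only near integers. Finally we will see that, in the last step from
$1/r^2$ to $1/r$, the potential (\ref{circle}) is extremal among all tori.
As in \cite{FL}, we work with the Laplace equation on the flat product
space and leave aside the effects of moduli stabilization.

Let the compact space be $T=\R^n/\Lambda$, where $\Lambda$ is any lattice
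of rank $n\ge1$. The KK momenta form the reciprocal lattice
$L=\{k:\ k\cdot\ell\in2\pi\Z\text{ for all }\ell\in\Lambda\}$, and we put
\begin{equation}
\Theta(t)=\sum_{k\in L}e^{-t|k|^2}.
\end{equation}
Each Fourier mode contributes a Yukawa term of mass $|k|$. For unit masses
at the same point of $T$, the magnitude of the potential is thus
\begin{equation}
V(r)=\frac{G_N}{r}\sum_{k\in L}e^{-|k|r}
=\frac{G_N}{2\sqrt\pi}\int_0^\infty ds\,s^{-3/2}e^{-r^2/4s}\,\Theta(s).
\label{V}
\end{equation}
Substituting $s=\sigma r^2$ in the potential and in the force $F=-V'$, we
get
\begin{equation}
rV=\frac{G_N}{2\sqrt\pi}\int_0^\infty\frac{d\sigma}{\sigma^{3/2}}\,
e^{-1/4\sigma}\,\Theta(\sigma r^2),\qquad
r^2F=\frac{G_N}{4\sqrt\pi}\int_0^\infty\frac{d\sigma}{\sigma^{5/2}}\,
e^{-1/4\sigma}\,\Theta(\sigma r^2).
\label{mix}
\end{equation}
Both are superpositions of rescaled copies of $\Theta$ with positive
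weights. We have $\Theta\to1$ as $t\to\infty$, while Poisson summation shows
that $t^{n/2}\Theta$ tends to a positive constant as $t\to0$. By dominated
convergence, $rV\to G_N$ as $r\to\infty$ and $r^{n+1}V$ has a positive limit
as $r\to0$. The same holds for $r^2F$ and $r^{n+2}F$.

\bigskip

We begin with the monotonicity of the exponent. The quantity to be
controlled is
\begin{equation}
Q=\Big(t\frac{d}{dt}\Big)^2\log\Theta(t).
\end{equation}
Since the lattice is arbitrary, we may rescale it and take $t=1$. Introduce
the periodic Gaussian
\begin{equation}
f(y)=\sum_{\ell\in\Lambda}e^{-|y+\ell|^2/2}
\;\propto\;\sum_{k\in L}e^{-|k|^2/2}\,e^{ik\cdot y},
\label{f}
\end{equation}
together with the smooth periodic functions
\[
w=\nabla\log f,\qquad H_{ij}=\partial_iw_j,\qquad \phi=|w|^2 .
\]
Let $\av{\cdot}$ denote the average over $T$ with weight proportional to
$f^2$, and write $|H|^2=\sum_{ij}H_{ij}^2$. We have
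$\partial_i\partial_jf=(H_{ij}+w_iw_j)f$ and $\nabla\phi=2Hw$. Parseval's
formula applied to (\ref{f}) then gives, at $t=1$,
\[
-\frac{\Theta'}{\Theta}=\av{\phi},\qquad
\frac{\Theta''}{\Theta}=\av{|H|^2}+\av{w\cdot\nabla\phi}+\av{\phi^2}.
\]
Hence, with ${\rm Var}\,g=\av{g^2}-\av{g}^2$,
\begin{equation}
Q=\av{|H|^2}+\av{w\cdot\nabla\phi}+{\rm Var}\,\phi-\av{\phi}.
\label{Q1}
\end{equation}

To find the sign of (\ref{Q1}) we split the weight $f^2$ into ordinary
Gaussians. In the double sum for $f^2$ use
\[
\tfrac12|y+\ell|^2+\tfrac12|y+\ell'|^2
=\big|y+\ell-\tfrac12m\big|^2+\tfrac14|m|^2,\qquad m=\ell-\ell' .
\]
The sum over $\ell$ unfolds the torus, so for every periodic function $g$
\begin{equation}
\int_Tg\,f^2\,d^ny=\sum_{m\in\Lambda}e^{-|m|^2/4}
\int_{\R^n}g\big(\tfrac12m+\xi\big)\,e^{-|\xi|^2}d^n\xi .
\label{unfold}
\end{equation}
We may therefore write $y=\frac12m+\xi$, where $m$ and $\xi$ are independent
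and have the weights shown in (\ref{unfold}). From now on $\av{\cdot}$ and
Var refer to this pair of variables, and $\nabla$ acts on $\xi$. All the
functions below grow at most polynomially, so Gaussian integration by parts
applies in the form $\av{2\xi\cdot v}=\av{\nabla\cdot v}$. It shows that
\[
\delta=2\xi\cdot w-{\rm Tr}\,H
\]
satisfies $\av{\delta\,g}=\av{w\cdot\nabla g}$. The choices $g=1$ and
$g=\phi$ give
\begin{equation}
\av{\delta}=0,\qquad\av{\delta\,\phi}=\av{w\cdot\nabla\phi}.
\label{d1}
\end{equation}
For $g=\delta$ we use $\nabla\cdot(Hw)=|H|^2+w\cdot\nabla{\rm Tr}\,H$ to
find
\begin{equation}
\av{\delta^2}=2\av{\phi}+\av{2\xi\cdot Hw}-\av{w\cdot\nabla{\rm Tr}\,H}
=2\av{\phi}+\av{|H|^2}.
\label{d2}
\end{equation}
With (\ref{d1}) and (\ref{d2}) we can complete the square in (\ref{Q1}).
The result is the exact identity
\begin{equation}
Q={\rm Var}\big(\phi+\tfrac12\delta\big)
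+\tfrac34\Big(\av{|H|^2}-2\av{|w|^2}\Big).
\label{Q2}
\end{equation}

The centres $\frac12m$ of the Gaussians are half-periods. Since $f$ is even
and periodic, it is even about each of them. For fixed $m$ the field
$w(\frac12m+\xi)$ is then odd in $\xi$ and has zero mean. The Poincar\'e
inequality for the weight $e^{-|\xi|^2}$ says that, for a function of zero
mean, the average of $|\nabla g|^2$ is at least twice the average of $g^2$,
with equality only for linear $g$. (This is immediate from the expansion in
Hermite polynomials.) We apply it to each component of $w$ and average over
$m$. The field $w$ is bounded and not identically zero, so it is not linear,
and the last term of (\ref{Q2}) is strictly positive. We have shown that
\emph{for every lattice and every $t>0$}
\begin{equation}
\Big(t\frac{d}{dt}\Big)^2\log\Theta(t)>0 .
\label{convex}
\end{equation}
Equivalently, the spectral dimension $-2t\Theta'/\Theta$ of every flat torus
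decreases strictly from $n$ to $0$. The use of parity in the Gaussian
Poincar\'e inequality follows an idea of Cordero-Erausquin, Fradelizi and
Maurey \cite{CFM}. They employed it for dilations of a symmetric convex
body, where the corresponding second derivative has the opposite sign.

For $r_1\ne r_2$, (\ref{convex}) gives
$\Theta(\sigma r_1r_2)^2<\Theta(\sigma r_1^2)\,\Theta(\sigma r_2^2)$.
Inserting this in (\ref{mix}) and using the Cauchy--Schwarz inequality, we
obtain
\begin{equation}
V(\sqrt{r_1r_2})^2<V(r_1)V(r_2),\qquad F(\sqrt{r_1r_2})^2<F(r_1)F(r_2).
\label{loglog}
\end{equation}
So $\log V$ and $\log F$ are strictly convex in $\log r$, and their limiting
slopes are fixed by the asymptotics noted after (\ref{mix}).
\emph{On every flat torus $p(r)$ decreases strictly from $n+1$ to $1$, and
the exponent of the force decreases strictly from $n+2$ to $2$.}

This property does not hold for every positive sum of Yukawa terms, nor even
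for every flat compactification. Place both sources on the orbifold
$S^1/\Z_2$, at a distance $d>0$ from a fixed point. As $R\to\infty$ the
method of images gives $V\propto r^{-2}+(r^2+4d^2)^{-1}$. Its exponent tends
to $2$ at both ends and is smaller in between, so monotonicity fails for all
sufficiently large $R/d$.

\bigskip

We next ask how slowly the exponent can fall. The inequalities
(\ref{loglog}) would still allow a torus with many well chosen radii and
angles to imitate a fractional power of $r$ over many decades. To exclude
this we compare $\Theta$ at the scales $t/2$, $t$ and $2t$. For each of the
$2^n$ cosets $c$ of $L$ in $\frac12L$ define
\[
h(c)=\sum_{k\in c}e^{-2t|k|^2}.
\]
Then
\begin{equation}
h(0)=\Theta(2t),\qquad\sum_ch(c)=\Theta(t/2),\qquad
\sum_ch(c)^2=\Theta(t)^2 .
\label{dup}
\end{equation}
The last relation is the classical duplication formula. It holds because
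$(k,k')\mapsto\big(\frac{k+k'}2,\frac{k-k'}2\big)$ maps $L\times L$
bijectively onto the pairs of points of $\frac12L$ lying in the same coset.

We need the following result of Regev and Stephens-Davidowitz \cite{RS}.
For any lattice $\Gamma$ and any $s>0$, the function
$g(y)=\sum_{\ell\in\Gamma}e^{-s|y+\ell|^2}$ satisfies
\[
g(y)^2g(y')^2\le g(0)^2\,g(y+y')\,g(y-y')
\]
for all $y,y'$. If $2y'\in\Gamma$, the last two factors coincide, and
\begin{equation}
g(y)\,g(y')\le g(0)\,g(y+y').
\label{RS}
\end{equation}

Choose a chain of lattices $L=L_0\subset L_1\subset\dots\subset
L_n=\frac12L$, each of index two in the next, for instance by halving the
vectors of a basis one at a time. This chain plays the part of the
filtration in the familiar subadditivity of $\log\Theta$ over a sublattice
and its quotient \cite{Bost}. Let $E_i=L_i/L\cong\Z_2^i$ and define
\[
A_i=\sum_{c\in E_i}h(c),\qquad B_i=\sum_{c\in E_i}h(c)^2,\qquad
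A_i=(1+j_i)A_{i-1}.
\]
We will show that
\begin{equation}
0<j_i<1,\qquad B_i\le(1+j_i^2)\,B_{i-1}.
\label{step}
\end{equation}

Fix $i$, and for a character $\chi$ of $E_i$ put
$\hat h(\chi)=A_i^{-1}\sum_{c\in E_i}\chi(c)h(c)$. Let $\Gamma$ be the
reciprocal lattice of $L_i$. Every character has the form
$\chi(k)=e^{ik\cdot y}$ with $2y\in\Gamma$, and Poisson summation over $L_i$
gives $\hat h(\chi)=g(y)/g(0)$, with $s=1/(8t)$. Together with (\ref{RS})
this yields
\begin{equation}
\hat h(\chi)>0,\qquad\hat h(\chi\chi')\ge\hat h(\chi)\,\hat h(\chi').
\label{super}
\end{equation}
Let $\epsilon$ be the character which equals $1$ on $E_{i-1}$ and $-1$
elsewhere. Then $\hat h(\epsilon)=(1-j_i)/(1+j_i)$. Its positivity gives
$j_i<1$, while $j_i>0$ because $h>0$. Since $\epsilon^2=1$, (\ref{super})
places the ratio $\hat h(\chi\epsilon)/\hat h(\chi)$ between
$\hat h(\epsilon)$ and $1/\hat h(\epsilon)$. In other words,
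\begin{equation}
\big|\hat h(\chi)-\hat h(\chi\epsilon)\big|\le
j_i\big(\hat h(\chi)+\hat h(\chi\epsilon)\big).
\label{ratio}
\end{equation}
On the other hand, Parseval's formula on $E_i$ gives
\[
\sum_\chi\big(\hat h(\chi)+\hat h(\chi\epsilon)\big)^2
=\frac{2^{i+2}B_{i-1}}{A_i^2},\qquad
\sum_\chi\big(\hat h(\chi)-\hat h(\chi\epsilon)\big)^2
=\frac{2^{i+2}(B_i-B_{i-1})}{A_i^2}.
\]
Squaring (\ref{ratio}) and summing over $\chi$ proves (\ref{step}).

Multiplying the $n$ steps and using (\ref{dup}), we arrive at
\begin{equation}
\frac{\Theta(t/2)}{\Theta(2t)}=\prod_{i=1}^n(1+j_i),\qquad
\frac{\Theta(t)^2}{\Theta(2t)^2}\le\prod_{i=1}^n(1+j_i^2).
\end{equation}
Now $\log(1+j^2)$ is a convex function of $\log(1+j)$ for $0\le j\le1$,
because its slope $2j(1+j)/(1+j^2)$ increases there. In the variables
$\log(1+j_i)$, fixing the first product selects a slice of the cube
$[0,\log2]^n$. A convex function on this slice attains its maximum at a
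vertex, where all the $j_i$ except at most one are $0$ or $1$. Hence,
\emph{for every lattice and every $t>0$},
\begin{equation}
\frac{\Theta(t/2)}{\Theta(2t)}=2^{\kappa}(1+j),\quad
\kappa\in\Z,\ \ 0\le j<1
\qquad\Longrightarrow\qquad
\frac{\Theta(t)^2}{\Theta(2t)^2}\le2^{\kappa}(1+j^2).
\label{sharp}
\end{equation}

The meaning of (\ref{sharp}) is clearest in terms of
\[
z_\nu(t)=2^{-\nu}\,\frac{\Theta(t)^2}{\Theta(2t)^2}-1,\qquad\nu\in\Z .
\]
This variable runs from $0$ to $1$ as the spectral dimension, averaged
logarithmically over $[t,2t]$, runs from $\nu$ to $\nu+1$. The map
$2^\kappa(1+j)\mapsto2^\kappa(1+j^2)$ is continuous and strictly increasing.
So whenever $0\le z_\nu(t)\le1$, (\ref{sharp}) says that
$\Theta(t/2)/\Theta(2t)\ge2^\nu\big(1+\sqrt{z_\nu(t)}\big)$, that is,
\begin{equation}
z_\nu(t/2)\ \ge\ \frac{2\sqrt{z_\nu(t)}}{1+z_\nu(t)} .
\label{landen}
\end{equation}
For a circle there are only two cosets and (\ref{step}) is an equality.
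Then (\ref{landen}) with $\nu=0$ is also an equality, namely Landen's
transformation of the elliptic modulus. For any $0\le\nu<n$, equality is
approached on rectangular tori by sending $\nu$ radii to infinity, keeping
one fixed and shrinking the others to zero. Thus (\ref{landen}) is sharp in
every dimension and between any two consecutive integers from $0$ to $n$.
\emph{Measured by doublings of the scale, no flat torus passes from one
integer dimension to the next more slowly than a single circle.}

To carry this over to the potential we need a consequence which is linear in
$\Theta$. Let $\nu$ be any integer and set $\alpha=2^{\nu/2}$,
$\beta=2^{(\nu+1)/2}$. With $\kappa$ and $j$ as in (\ref{sharp}), put
$u=2^{\kappa/2}$ and $v=2^{(\kappa+1)/2}$. Since
$\sqrt{1+j^2}\le1-j+\sqrt2\,j$ on $[0,1]$, we have
\[
\frac{\Theta(t/2)}{\Theta(2t)}=(1-j)u^2+jv^2,\qquad
\frac{\Theta(t)}{\Theta(2t)}\le(1-j)u+jv .
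\]
It follows that
\[
\frac{\Theta(t/2)-(\alpha+\beta)\Theta(t)+\alpha\beta\,\Theta(2t)}{\Theta(2t)}
\ge(1-j)(u-\alpha)(u-\beta)+j(v-\alpha)(v-\beta)\ge0,
\]
because no integer power of $\sqrt2$ lies strictly between $\alpha$ and
$\beta$. We put $t=\sigma r^2$ in the numerator and integrate with the
weights of (\ref{mix}). The factors $r$ and $r^2$ on the left of (\ref{mix})
merely shift $\nu$ by one or two units. Therefore, \emph{for every flat
torus, every $r$ and every integer $\nu$},
\begin{equation}
V(r/\sqrt2)+2^{\nu+1/2}\,V(\sqrt2\,r)\ \ge\ (1+\sqrt2)\,2^{\nu/2}\,V(r),
\label{three}
\end{equation}
\emph{and the force obeys the same inequality.} Equality holds for the
powers $r^{-\nu}$ and $r^{-\nu-1}$, which for $1\le\nu\le n$ are limits of
toroidal potentials. Every power strictly between them violates
(\ref{three}).

We can now bound the length of a fractional stretch. Suppose that
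\[
\nu+a\le p(r)\le\nu+b\qquad\text{for }r_1\le r\le r_2,
\]
where $0<a<b<1$. Let $\rho(r)=V(r)/V(\sqrt2\,r)=2^{\bar p(r)/2}$, so that
$\bar p(r)$ is the logarithmic average of $p$ over $[r,\sqrt2\,r]$. The
inequality (\ref{three}) reads
$\rho(r/\sqrt2)\ge\alpha+\beta-\alpha\beta/\rho(r)$, or
\[
\rho(r/\sqrt2)-\alpha\ge\beta\,\frac{\rho(r)-\alpha}{\rho(r)},\qquad
\beta-\rho(r/\sqrt2)\le\alpha\,\frac{\beta-\rho(r)}{\rho(r)} .
\]
As long as $\alpha<\rho<\beta$, the quantity
\[
\frac{\rho-\alpha}{\beta-\rho}=Z(\bar p-\nu),\qquad
Z(x)=\frac{2^{x/2}-1}{\sqrt2-2^{x/2}},
\]
thus grows by at least a factor $\beta/\alpha=\sqrt2$ under
$r\to r/\sqrt2$. The interval $[r_1,r_2]$ contains
$M=\lfloor2\log_2(r_2/r_1)\rfloor$ consecutive intervals of ratio $\sqrt2$,
and $Z$ is increasing on $(0,1)$. Hence $Z(b)/Z(a)\ge2^{(M-1)/2}$, which is
trivially true also for $M=0$. We conclude that
\begin{equation}
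\frac{r_2}{r_1}<\frac{2Z(b)}{Z(a)} .
\label{window}
\end{equation}
This bound depends neither on $n$, nor on $\nu$, nor on the shape, and the
same proof applies to the exponent of the force. For example, the fractional
part of either exponent cannot stay between $0.4$ and $0.6$ while $r$ changes
by a factor of five. In contrast with (\ref{landen}), we do not claim that
(\ref{window}) is optimal.

\bigskip

In the last step of the transition, $1<p<2$, which an experiment would reach
first, we can give sharp bounds directly on the potential. Every nonzero KK
momentum is a positive integer multiple of a unique primitive vector of $L$.
Let $\mu_1\le\mu_2\le\dots$ be the lengths of the primitive vectors, taken
up to sign, so that $\lambda=1/\mu_1$ is the range of the leading Yukawa
term. Summing the geometric series in (\ref{V}), we find
\begin{equation}
W(r)\equiv\frac{rV}{G_N}=C(\mu_1r)+\sum_{i\ge2}\big[C(\mu_ir)-1\big],
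\qquad C(x)=\coth\frac x2 .
\label{W}
\end{equation}
The function $C$ is decreasing and satisfies
\begin{equation}
-\frac{xC'}{C}=\frac{x}{\sinh x}\equiv q_\circ(x)<1,\qquad
-\frac{xC'}{C-1}=\frac{x}{1-e^{-x}}>1,\qquad
-\frac{xC''}{C'}=x\coth\frac x2 .
\label{C}
\end{equation}
Here $q_\circ$ decreases from $1$ to $0$, with $q_\circ'<0$, and the last
expression increases with $x$. Put $q=p-1=-rW'/W$. By (\ref{loglog}) the set
where $q<1$ is a half-line in $r$, and on it we define $x(r)>0$ by
$q_\circ(x(r))=q(r)$.

The number $q$ is a weighted average of the local exponents of the terms of
(\ref{W}). By the first two relations in (\ref{C}), the first term has the
smallest exponent. Hence $q\ge q_\circ(\mu_1r)$, which means
\begin{equation}
x(r)\le\mu_1r\le\mu_ir\qquad\text{for all }i .
\label{x}
\end{equation}
The third relation in (\ref{C}), applied term by term, now gives
$r^2W''\ge-rW'\,x\coth(x/2)$ with $x=x(r)$. Using
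$\coth(x/2)=\coth x+1/\sinh x$, we obtain
\[
rq'=q+q^2-\frac{r^2W''}{W}\le q\,(1-x\coth x)=x\,q_\circ'(x).
\]
But $rq'=rx'q_\circ'(x)$ and $q_\circ'<0$, so $rx'\ge x$. The effective
radius $r/x(r)$ is therefore non-increasing, and by (\ref{x}) it is never
smaller than $\lambda$.

Suppose that $p(r_0)<2$ at one distance $r_0$. Let $R_0$ be the radius of
the circle which would give the same exponent there,
\begin{equation}
p(r_0)=1+\frac{r_0/R_0}{\sinh(r_0/R_0)} .
\label{R0}
\end{equation}
We have just shown that $q(r)\le q_\circ(r/R_0)$ for $r\ge r_0$. For
$r\le r_0$ the opposite inequality holds, trivially so where $q\ge1$. We
integrate $d\log W=-q\,dr/r$, once from $r$ to infinity, where $W=1$, and
once between $r_0$ and $r$. \emph{For every flat torus this gives}
\begin{equation}
\lambda\le R_0,\qquad
V(r)\le V_\circ(r;R_0)\quad(r\ge r_0),\qquad
\frac{V(r)}{V(r_0)}\ge\frac{V_\circ(r;R_0)}{V_\circ(r_0;R_0)}\quad(r>0).
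\label{last}
\end{equation}
All three are equalities for $n=1$. They are sharp for every other $n$ as
well, as is seen by shrinking $n-1$ radii of a rectangular torus.

To summarize, the limiting forms (\ref{limits}) are joined by a curve whose
main features are the same for every flat torus. On a log--log plot the
potential and the force are strictly convex (\ref{loglog}), and they can be
nearly straight over a long range only at integer slopes (\ref{window}).
The closed form (\ref{circle}), derived in \cite{FL} for one extra
dimension, bounds the last part of the curve for any number of them
(\ref{last}). Finally, (\ref{loglog}) and (\ref{three}) combine into
\[
F(r)\le\min\left\{\sqrt{F(r/\sqrt2)\,F(\sqrt2\,r)},\ \
\min_{\nu\in\Z}\frac{F(r/\sqrt2)+2^{\nu+1/2}F(\sqrt2\,r)}
{(1+\sqrt2)\,2^{\nu/2}}\right\}.
\]
This relation involves the force between point masses at three distances
and has no free parameter. A violation would exclude the potential
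(\ref{V}) for all numbers of extra dimensions, all radii and all angles at
once.

\end{document}
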